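\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lau}[1]{(\!(#1)\!)}

\title{Autonomous differential equations with movable branch points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The algebraic independence theorem for autonomous first order equations of general type is extended to arbitrary order. Every autonomous equation is a pull back of one whose movable algebraic branch points cannot be removed. Suppose that this equation has no factor of lower order, still has a branch point, and satisfies a positivity condition. Then it has only finitely many self-correspondences, and we determine all algebraic relations between its generic solutions. The positivity condition holds on every variety that is not uniruled.
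\end{abstract}

\section{Introduction and summary}

Finitely many solutions of a linear differential equation generate all the others. Non-linear equations tend to behave in the opposite way, and for autonomous first order equations this is completely understood. Such an equation is a curve $X$ with a rational 1-form $\omega$. It is called \emph{of general type} if it is not a pull back of an invariant 1-form on $\GG_a$, $\GG_m$ or an elliptic curve. In that case it is a pull back of a unique \emph{new} equation, whose distinct non-constant solutions are algebraically independent. This is the theorem of Noordman, van der Put and Top \cite{NPT}, which generalizes results of Rosenlicht \cite{Ro} and of Hrushovski and Itai \cite{HI}. The zeros of $\omega$ produce the movable branch points of the solutions. Thus general type means that these branch points cannot be removed by passing to a quotient.

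An autonomous equation of order $n$ is a variety $X$ of dimension $n$ with a rational vector field. Freitag, Jaoui and Moosa \cite{FJM} proved that all its generic solutions are independent as soon as any two are. The remaining problem is to control the relations between two solutions, and above all the self-correspondences of the equation. In model theory, the finiteness of their number is the question of $\omega$-categoricity. It can fail: the third order equation of the modular function $j$ has infinitely many Hecke correspondences \cite{FS}, as do other Schwarzian equations \cite{CFN}. In the positive direction, the results we know of for $n\geq 2$ concern particular families, such as the Painlev\'e equations \cite{NP}. For generic vector fields, which are strongly minimal, the determination of the correspondences is raised as a question in \cite{Ja}. The first order proofs use generalized Jacobians or Jouanolou's theorem on invariant divisors in $X\times X$. They do not extend, because a correspondence has codimension $n$.

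In this paper we show that movable branch points control the correspondences in every order. Here is a special case; the terms are defined in Section~2.

\begin{example}\label{ex:implicit}
Let $P\in\CC[u_0,\dots,u_n]$ define a hypersurface whose projective closure is smooth of degree $\geq n+2$. Write $P_i=\partial P/\partial u_i$. Suppose that at some point
\[ P=P_n=0,\qquad \partial P_n/\partial u_n\neq 0,\qquad u_1P_0+\dots+u_nP_{n-1}\neq 0 .\]
If the equation $P(u,u',\dots,u^{(n)})=0$ is new, then its distinct generic solutions are algebraically independent, unless it is a symmetric power of an equation of lower order with that property.
\end{example}

There are two ideas in the proof. First, the local monodromies around the removable branch points form a bounded, conjugation invariant set in the group of all correspondences. By a lemma of Dietzmann type (see \cite{Mo} for the topological setting), they generate a finite equivalence relation. Secondly, the time that a solution needs to reach a non-removable branch point is a formal function, and every correspondence preserves it. An auxiliary polynomial turns it into an invariant rational function. This step is modelled on the algebraicity criteria of Bogomolov--McQuillan and Bost \cite{BM,Bo}.

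Our main theorem has a positivity hypothesis. We verify it for all varieties that are not uniruled, and for a class of vector fields on arbitrary projective varieties that includes all first order equations. We do not know whether it holds for every uniruled variety. We also prove nothing about the correspondences of equations without algebraic branch points.

Two recent preprints are used, each in one place. Reduction of singularities of vector fields \cite{GHX} enters in Proposition~\ref{prop:finite}; for $n\leq 3$ it is in \cite{McP}. Log abundance \cite{OA} enters in Theorem~\ref{thm:criteria}(a), for varieties of Kodaira dimension $\leq 0$. The equations of Theorem~\ref{thm:criteria}(b) require neither.

Section~2 states the results and derives the main theorem from Theorem~\ref{thm:geometric}. Section~3 treats formal solutions, and Section~4 removes branch points. Theorem~\ref{thm:geometric} is proved in Section~5, and two technical points are settled in Section~6. Section~7 verifies the positivity hypothesis.

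\section{Main results and arguments}

An \emph{equation of order $n\geq 1$} is a finitely generated field $K$ of transcendence degree $n$ over $\CC$, with a $\CC$-linear derivation $\delta\neq0$. A \emph{model} is a variety with function field $K$. A \emph{factor} is a differential subfield $L$ with $\CC\subsetneq L\subseteq K$. If $[K:L]<\infty$, then $K$ is a \emph{pull back} of $L$. We call $K$ \emph{simple} if all its factors have finite index, and \emph{new} if $K$ is its only factor. The field of constants of a simple equation is $\CC$.

A \emph{generic solution} in a differential field $M\supseteq\CC$ is a $\CC$-linear differential embedding $K\to M$. We call $m$ generic solutions \emph{algebraically independent} if their images generate a field of transcendence degree $mn$. The $r$-th \emph{symmetric power} of $K$ is the field of $S_r$-invariants in the fraction field of $K^{\otimes r}$.

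Fix an algebraic closure $F$ of $K$. Let $G$ be the group of all differential automorphisms of $F$ over $\CC$. It contains $U:=\Gal(F/K)$, and each double coset $UgU$ is a finite union of cosets of $U$. The double cosets correspond to the \emph{self-correspondences} of a model $X$. These are the irreducible subvarieties of $X\times X$ that are tangent to the diagonal vector field and generically finite over both factors.

\medskip\noindent\emph{Branch points.}
A \emph{prime divisor} of $K$ is a discrete valuation $\nu$ given by a divisor on some normal model. Let $O_\nu$ be its ring and $\pi$ a uniformizer. We call $\nu$ \emph{transversal of index $e\geq1$} if the derivation $\theta=\pi^{e-1}\delta$ preserves $O_\nu$ and $\theta\pi$ is a unit. Such a divisor is \emph{ordinary} if $e=1$, and a \emph{branch divisor} if $e\geq 2$. For $n=1$, the branch divisors are the zeros of $\omega$.

Let $\tC$ be an algebraically closed field of transcendence degree $n-1$ over $\CC$. Let $\mathcal P=\bigcup_e\tC\Lau{t^{1/e}}$, with derivation $\dd/\dd t$ and monodromy $\sigma\colon t^{1/e}\mapsto \exp(2\pi i/e)\,t^{1/e}$. Let $\Phi$ be the set of $\CC$-linear differential embeddings $\varphi\colon F\to\mathcal P$ for which the valuation $\nu_\varphi:=\ord_t\circ\,\varphi$ has residue field $\tC$. These are the Puiseux solutions that depend on the full number of parameters. By Lemma~\ref{lem:puiseux}, they induce exactly the transversal divisors. Put
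\begin{align*}
e_K(\varphi)&=\min\{e\geq 1 : \varphi(K)\subseteq\tC\Lau{t^{1/e}}\},\\
e_\infty(\varphi)&=\min\{d\geq1:\sigma^d\varphi(F)=\varphi(F)\}.
\end{align*}
So $e_K$ counts the branches of the solution, and $e_\infty$ counts them up to interalgebraicity. The number $e_\infty(\varphi)$ divides $e_K(\varphi)$ and depends only on $F$. We call $K$ \emph{reduced} if $e_K=e_\infty$ on $\Phi$.

\begin{theorem}\label{thm:reduce}
Every equation is a pull back of a reduced equation. In particular, $K$ is a pull back of an equation without branch divisors if and only if $e_\infty(\varphi)=1$ for all $\varphi\in\Phi$.
\end{theorem}

It follows that new equations are reduced.

\medskip\noindent\emph{General type.}
Let $\nu$ be a prime divisor. The order of the pole of $\delta$ along $\nu$, as a logarithmic vector field, is
\[p(\nu)=\max\bigl(\{0\}\cup\{\nu(f)-\nu(\delta f): f\in K^*\}\bigr).\]
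A \emph{tensor of degree $a\geq0$} is an element $\eta$ of $(\Omega^n_{K/\CC})^{\otimes a}$. For $a=0$ it is a function. The derivation $\delta$ acts on tensors as the Lie derivative. Write $\eta=f\cdot(\frac{\dd x_1}{x_1}\wedge\dots\wedge\frac{\dd x_n}{x_n})^{\otimes a}$, where $x_1=\pi$ and $x_2,\dots,x_n$ are units with algebraically independent residues. Then the logarithmic order $\nu(\eta):=\nu(f)$ is well defined.

We call $\eta$ \emph{bounded} if it is regular along every ordinary divisor, and if there is an $m$ such that $\nu(\eta)\geq -m\,p(\nu)$ for all other prime divisors $\nu$. For example, regular pluricanonical forms on a smooth projective model are bounded.

\begin{definition}
A simple equation is \emph{of general type} if it is a pull back of a reduced equation that has a branch divisor and a bounded tensor $\eta$ with $\delta\eta\notin\CC\eta$.
\end{definition}

The main result is the following.

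\begin{theorem}\label{thm:main}
Let $K$ be a simple equation of general type, of any order.
\begin{enumerate}
\item $K$ has a unique new factor $K_0$, and $G=\Gal(F/K_0)$. In particular, $K$ has only finitely many self-correspondences.
\item $K_0$ is the $r$-th symmetric power, for some $r\geq 1$, of an equation $K_1$ with the following property: any set of distinct generic solutions of $K_1$, in any differential field, is algebraically independent.
\end{enumerate}
If all finite extensions of $K$ are simple, then $r=1$.
\end{theorem}

For two large classes of equations, the condition on tensors is automatic.

\begin{theorem}\label{thm:criteria}
Let $K$ be a simple equation. Let $X$ be a smooth projective model, and $\Delta$ the divisor of poles of $\delta$ on $X$.
\begin{enumerate}
\item[(a)] Suppose that $K$ is reduced (for instance new) and that $X$ is not uniruled. If $K$ has a branch divisor, then $K$ is of general type.
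\item[(b)] Suppose that $\Delta$ contains no singular point and no leaf of the foliation defined by $\delta$. Suppose also that each component of $\Delta$ has Iitaka dimension $\geq 1$ (for instance, is ample). Then either $K$ is of general type, or $K$ is a pull back of an invariant vector field on $\GG_a$, $\GG_m$ or a simple abelian variety.
\end{enumerate}
\end{theorem}

\begin{remark}
Every first order equation satisfies the hypotheses of (b). So for $n=1$ our notion of general type agrees with that of \cite{NPT}, and Theorem~\ref{thm:main} gives back \cite[Theorem 2.1]{NPT}.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} describes all relations between generic solutions of $K$. Each of them determines a set of $r$ generic solutions of $K_1$ and is interalgebraic with that set. The only relations come from elements that these sets have in common. In particular, $K$ has only finitely many generic solutions in any differential field of finite transcendence degree over $\CC$.
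\end{remark}

\begin{remark}
Symmetric powers do occur, starting from Rosenlicht's equation $u'=u^3-u^2$; compare \cite[\S2]{MP}. The equation of $j$ is simple and has infinitely many self-correspondences. So simplicity alone is not enough.
\end{remark}

The key step is the following statement, which is proved in Section~5.

\medskip\noindent\textbf{Theorem \ref{thm:geometric}.} \emph{Let $K$ be simple and reduced, with a branch divisor and a bounded tensor $\eta$ such that $\delta\eta\notin\CC\eta$. Then $F^G\neq\CC$.}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Apply Theorem~\ref{thm:geometric} to the reduced equation of which $K$ is a pull back. It shows that $K_0:=F^G\subseteq K$ is a factor. Therefore $K_0$ has finite index, and $G=\Gal(F/K_0)$. Any factor $L$ of $K$ has finite index, so $\Gal(F/L)\subseteq G$ and $L\supseteq K_0$. Hence $K_0$ is new, and it is the only new factor.

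(2) We use two results on differentially closed fields. The first is \cite[Proposition 2.3]{MP}, combined with the Zilber dichotomy \cite{PZ}. It says that the generic type of a simple equation is either almost internal to the constants, or interalgebraic with a tuple of independent realizations of a minimal type over $\CC$. The second is the theorem of \cite{FJM}: if any two distinct generic solutions of an autonomous equation are algebraically independent, then so is any set of distinct generic solutions.

The equation $K_0$ has a branch divisor, because $e_\infty$ divides $e_{K_0}$. So Proposition~\ref{prop:internal} rules out the first alternative for $K_0$. Hence $F$ is the algebraic closure of $F_1\cdots F_r$, where the $F_i$ are independent, isomorphic, algebraically closed differential subfields that belong to a minimal type.

Let $G_1$ be the group of differential automorphisms of $F_1$ over $\CC$. Each of them extends to an element of $G$ that fixes $F_2,\dots,F_r$. By (1), the group $G_1$ therefore has finite orbits. So $K_1:=F_1^{G_1}$ is an equation with algebraic closure $F_1$.

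Suppose that two generic solutions of $K_1$ are dependent. By minimality they are interalgebraic, so they extend to embeddings of $F_1$ with the same image. These embeddings differ by an element of $G_1$, so the two solutions are equal. By \cite{FJM}, any set of distinct generic solutions of $K_1$ is independent.

Let $\rho_i\colon K_1\to F_i$ be the $r$ given solutions. For $g\in G$, the solution $g\rho_i$ is algebraic over $\rho_1,\dots,\rho_r$, so it equals one of them. Thus $G$ fixes the symmetric power
\[S=(\rho_1(K_1)\cdots\rho_r(K_1))^{S_r}.\]
Conversely $\Gal(F/S)\subseteq G$, since $F$ is algebraic over the differential field $S$. Therefore $K_0=S$. If $r>1$, then the finite extension $K\rho_1(K_1)$ of $K$ is not simple.
\end{proof}

\section{Formal solutions}

Automorphisms $\iota\in\Aut(\tC/\CC)$ act on $\mathcal P$ through the coefficients. They commute with $\sigma$ and with $\dd/\dd t$. Call a series \emph{tame} if its coefficients lie in a finitely generated $\CC$-algebra, and the coefficient of $t^q$ has degree $O(1+|q|)$ with respect to a finite set of generators.

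\begin{lemma}\label{lem:puiseux}
\begin{enumerate}
\item Let $\varphi\in\Phi$ and $e=e_K(\varphi)$. Then $e\,\nu_\varphi|_K$ is a transversal prime divisor of index $e$.
\item Every transversal prime divisor arises in this way. If $\varphi$ and $\psi$ induce the same one, then $\psi=\sigma^j\iota\varphi u$ for some $j\in\ZZ$, $\iota\in\Aut(\tC/\CC)$ and $u\in U$.
\item The series $\varphi(f)$ is tame for every $f\in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The valuation $\nu_\varphi|_K$ has a residue field of transcendence degree $n-1$. So it is a multiple of a prime divisor $\nu$. Its value group is $q\ZZ$, where $q=\nu_\varphi(\pi)$. Since $\nu_\varphi(\delta\pi)=q-1$, we have $q=1/e$ for an integer $e\geq1$. For $f\in O_\nu$ we have $\nu_\varphi(\delta f)>-1$, and hence $\nu_\varphi(\delta f)\geq q-1$. So $\theta=\pi^{e-1}\delta$ preserves $O_\nu$, and $\theta\pi$ is a unit.

Let $s\in\mathcal P$ be the series of order $q$ with $\dd s/\dd t=\varphi(\pi)^{1-e}$. Then $\varphi\theta=\frac{\dd}{\dd s}\varphi$. For $f\in O_\nu$, all derivatives of $\varphi(f)$ with respect to $s$ have order $\geq0$. So $\varphi(f)$ is a power series in $s$. Writing a bar for residues, we obtain
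\begin{equation}\label{eq:taylor}
\varphi(f)=\sum_{j\geq0}\overline{\theta^jf}\;\frac{s^j}{j!},\qquad
t=\int_0^s\varphi(\pi)^{e-1}\,\dd s=cs^e(1+\cdots),
\end{equation}
where $c=\overline{\theta\pi}^{\,e-1}/e\neq0$. Thus $s$ is a power series in $t^{1/e}$, and $e_K(\varphi)=e$. This proves (1).

Conversely, let $\nu$ be transversal. Choose an embedding of its residue field in $\tC$ and an $e$-th root of $c$. Then \eqref{eq:taylor} defines a differential embedding $K\to\mathcal P$, which extends to $F$. Changing the two choices composes this embedding with some $\sigma^j\iota$. Two extensions to $F$ of the same embedding of $K$ differ by an element of $U$. This proves (2).

For (3), choose a finitely generated $\theta$-stable subalgebra of $O_\nu$ that contains $\pi$ and has fraction field $K$. The derivation $\theta$ raises degrees in it by a bounded amount. So for $f$ in this algebra, the series in \eqref{eq:taylor} are tame in the variable $s$. Tameness is preserved by products, inverses, roots, composition and compositional inversion. Indeed, after leading coefficients have been normalized, the $j$-th coefficient of the result is a universal polynomial of weight $j$ in the given coefficients. Hence $\varphi(f)$ is tame in $t$, first for $f$ in the subalgebra and then for all $f\in K$.
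\end{proof}

\begin{lemma}\label{lem:regular}
Let $\nu$ be a transversal prime divisor with centre $Z$ on some model. If $\delta$ preserves the local ring $O_Z$, then $\nu$ is ordinary and $Z$ has codimension one.
\end{lemma}

\begin{proof}
Let $\varphi$ induce $\nu$. For $f\in O_Z$, all derivatives of $\varphi(f)$ have order $\geq0$ and have their constant term in $\CC(Z)$. So $\varphi(K)\subseteq\CC(Z)\Lau{t}$. Thus $e=1$, and the residue field of $\nu$ is $\CC(Z)$.
\end{proof}

\section{Removing branch points}

We need the following form of Dietzmann's lemma.

\begin{lemma}\label{lem:dietzmann}
Let a group act on a set with base point $o$. Let $\Sigma$ be a subset of the group that is closed under conjugation and under all integral powers. If $\Sigma^l o$ is finite for every $l$, then the orbit $\langle\Sigma\rangle o$ is finite.
\end{lemma}

\begin{proof}
Each $s\in\Sigma$ determines a cycle $(o,so,\dots,s^{r-1}o)$ with $s^ro=o$, inside the finite set $\Sigma o$. Let $N$ be the number of cycles that occur.

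Consider a point $s_1\cdots s_lo$ with $s_i\in\Sigma$ and $l>N\cdot\#\Sigma o$. Then some cycle, of length $r$ say, belongs to at least $r$ of the letters $s_i$. Using $ss'=(ss's^{-1})s$, move $r$ of these letters to the right end of the word. This leaves them unchanged, and the other letters stay in $\Sigma$. Each of the $r$ letters shifts the cycle by one step, so their product fixes $o$. Hence the point is also reached by a shorter word. Therefore $\langle\Sigma\rangle o=\Sigma^lo$ for $l=N\cdot\#\Sigma o$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduce}]
For $\varphi\in\Phi$, put
\[s_\varphi=\varphi^{-1}\sigma^{e_\infty(\varphi)}\varphi\in G.\]
Let $\Sigma$ be the set of all powers of all the $s_\varphi$. For $g\in G$ we have $\varphi g\in\Phi$, $e_\infty(\varphi g)=e_\infty(\varphi)$ and $s_{\varphi g}=g^{-1}s_\varphi g$. So $\Sigma$ is closed under conjugation.

The $e_K(\varphi)$-th power of $s_\varphi$ lies in $U$. In particular, $s_\varphi\in U$ if $\varphi$ induces an ordinary divisor. If $\varphi$ and $\psi$ induce the same branch divisor, then $s_\psi=u^{-1}s_\varphi u$ for some $u\in U$, by Lemma~\ref{lem:puiseux}(2). There are only finitely many branch divisors, by Proposition~\ref{prop:finite}. Hence $\Sigma$ lies in finitely many double cosets of $U$.

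So Lemma~\ref{lem:dietzmann} applies to the action of $G$ on $G/U$. It shows that $U$ has finite index in the group $H=\langle\Sigma\rangle U$. Then $K^\flat:=F^H$ is a differential subfield of finite index in $K$. Every $s_\varphi$ fixes $K^\flat$, so $e_{K^\flat}(\varphi)$ divides $e_\infty(\varphi)$. The converse divisibility always holds, so $K^\flat$ is reduced.

If $e_\infty\equiv 1$, then $K^\flat$ has no branch divisor. Conversely, if a factor $L$ of finite index has no branch divisor, then $e_\infty$ divides $e_L\equiv 1$.
\end{proof}

\section{A geometric theorem}

\begin{theorem}\label{thm:geometric}
Let $K$ be simple and reduced, with a branch divisor and a bounded tensor $\eta$ such that $\delta\eta\notin\CC\eta$. Then $F^G\neq\CC$.
\end{theorem}

We first extend boundedness to $F$, for an arbitrary equation $K$. A prime divisor of $F$ is a valuation whose restriction to $K$ is a positive multiple of a prime divisor. A derivation $\theta$ is \emph{logarithmic} at $\nu$ if $\nu(\theta f)\geq\nu(f)$ for all $f$. Ramification is tame in characteristic zero. So logarithmic derivations, and generators of the logarithmic $n$-forms, keep their defining property in finite extensions. Consequently $p(\nu)$ and $\nu(\eta)$ may be computed in any finite extension of $K$, and they depend only on $F$.

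Let $R(a,m)$ be the $\CC$-vector space of all $\xi\in(\Omega^n_{F/\CC})^{\otimes a}$ such that
\begin{itemize}
\item $\nu_\varphi(\xi)\geq a$ for all $\varphi\in\Phi$ with $e_\infty(\varphi)=1$;
\item $\nu(\xi)\geq-m\,p(\nu)$ for all prime divisors $\nu$ of $F$ that are not multiples of such a $\nu_\varphi$.
\end{itemize}
These spaces are stable under $G$, and $R(a,m)R(a',m')\subseteq R(a+a',m+m')$. If $K$ is reduced, then its bounded tensors of degree $a$ are exactly its tensors that lie in $\bigcup_mR(a,m)$.

\begin{proof}[Proof of Theorem \ref{thm:geometric}]
\emph{Step 1: there are many bounded tensors.}
We claim that $\delta$ maps the tensors of $K$ in $R(a,m)$ into $R(a,m+1)$. Along an ordinary divisor, $\delta$ is a regular vector field and so preserves regular tensors. Along any other prime divisor, write $\delta=h\theta$ with $\theta$ logarithmic and $\nu(h)=-p(\nu)$. On tensors of degree $a$ we have $\delta\xi=h\cdot\theta\xi+a\,\theta(h)\xi$. Since $\theta$ does not lower logarithmic orders, the claim follows.

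The ratios $\delta^j\eta/\eta$ generate a differential subfield of $K$, and this subfield is larger than $\CC$. As $K$ is simple, it has transcendence degree $n$. So for suitable $a$ and $m$, the space $R(a,m)$ contains $\eta,f_1\eta,\dots,f_n\eta$ with algebraically independent $f_i\in K$. Put
\[V_k=\{f\in K: f\eta^k\in R(ka,km)\}.\]
Then $\dim V_k\geq k^n/n!$.

\smallskip
\emph{Step 2: two estimates.}
By Proposition~\ref{prop:finite} and Lemma~\ref{lem:puiseux}(2), there are finitely many $\varphi_1,\dots,\varphi_l\in\Phi$ with $e_\infty(\varphi_j)\geq2$ and the following property. Every $\varphi\in\Phi$ with $e_\infty(\varphi)\geq2$ agrees on $K$ with some $\iota\varphi_j$. Put $\nu_1=\nu_{\varphi_1}$, and note that $p(\nu_1)=1$. Let $X$ be a smooth projective model on which the branch divisor of $\varphi_1$ appears as a divisor $E$.

A prime divisor on $X$ that is not ordinary is a pole of $\delta$ or is invariant under $\delta$. The constants of $K$ are $\CC$, so there are only finitely many invariant ones, by the Darboux--Jouanolou theorem \cite[\S6]{BLLM}. Hence there is an effective divisor $D$ with $V_k\subseteq H^0(X,kD)$ for all $k$. We enlarge $D$ so that it is very ample and its section ring is generated in degree one.

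A non-zero $f\in H^0(X,kD)$ vanishes along $E$ to order at most $kD^n$. So there is a constant $c>0$ such that
\begin{equation}\label{eq:zero}
\nu_1(Q)\leq ck\quad\text{for every non-zero tensor $Q$ of $K$ in $R(ka,km)$.}
\end{equation}

Next, apply Lemma~\ref{lem:puiseux}(3) to a basis of $H^0(X,D)$ and take products of $k$ basis elements. This gives a finitely generated subalgebra $B\subseteq\tC$, an integer $e$ and a constant $c'$ such that, for all $j$, all $k\geq 1$ and all $f\in V_k$,
\begin{equation}\label{eq:growth}
\varphi_j(f)=\sum_{q\in\frac1e\ZZ,\ q\geq-c'k}f_{j,q}\,t^q,\qquad f_{j,q}\in B,\quad\deg f_{j,q}\leq c'(k+|q|).
\end{equation}

\smallskip
\emph{Step 3: the auxiliary polynomial.}
Fix $\lambda>2m+2c$. For $j=1,\dots,l$, consider the linear map
\[T_j\colon V_k\otimes_\CC V_k\to(B\otimes_\CC B)\Lau{t^{1/e}},\qquad
f\otimes h\mapsto\sum_{q,q'}f_{1,q}\otimes h_{j,q'}\,t^{q+q'}.\]
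It evaluates a function on $X\times X$ at two independent solutions that branch at the same time.

The algebra $B$ has dimension $\leq n-1$. So its elements of degree $O(k)$ form a space of dimension $O(k^{n-1})$. By \eqref{eq:growth}, only $O(k)$ exponents below $\lambda k$ occur in $T_jP$, and each of the corresponding coefficients lies in a fixed space of dimension $O(k^{2n-2})$. Therefore the requirement
\[\ord_t T_jP\geq\lambda k\qquad(j=1,\dots,l)\]
imposes $O(k^{2n-1})$ linear conditions on $P$. On the other hand, $V_k\otimes V_k$ has dimension at least $k^{2n}/n!^2$. So for large $k$ there is a non-zero solution $P=\sum_\alpha f_\alpha\otimes h_\alpha$. We take the $h_\alpha$ linearly independent over $\CC$.

\smallskip
\emph{Step 4: $P$ vanishes on every correspondence.}
For $g\in G$, put
\[P_g=\sum_\alpha f_\alpha\, g(h_\alpha),\qquad Q_g=P_g\cdot\eta^k\cdot g(\eta)^k\in R(2ka,2km).\]
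We have $e_\infty(\varphi_1g)=e_\infty(\varphi_1)\geq2$. So $\varphi_1g$ agrees on $K$ with some $\iota\varphi_j$. Then $\varphi_1(P_g)$ is obtained from $T_jP$ by applying $b\otimes b'\mapsto b\,\iota(b')$ to the coefficients. Hence $\nu_1(P_g)\geq\lambda k$. Both $\eta$ and $g(\eta)$ lie in $R(a,m)$, so
\[\nu_1(Q_g)\geq(\lambda-2m)k\qquad\text{for all } g\in G.\]

For $u\in U$ we have $u(Q_g)=Q_{ug}$. So the same bound holds for each conjugate of $Q_g$ over $K$. Let $d$ be the number of these conjugates and $N$ their product. Then $N$ is a tensor of $K$ in $R(2dka,2dkm)$, and
\[\nu_1(N)\geq(\lambda-2m)dk>2cdk.\]
By \eqref{eq:zero}, $N=0$. Thus $P_g=0$ for all $g\in G$.

\smallskip
\emph{Step 5: an invariant function.}
Consider the $F$-vector space of all vectors $(y_\alpha)$ with $\sum_\alpha y_\alpha\,g(h_\alpha)=0$ for all $g\in G$. It is non-zero by Step~4, and it is stable under $G$. Take a non-zero vector in it with the fewest non-zero entries, scaled so that one entry is $1$. Subtracting its images under $G$ shows that all its entries lie in $F^G$. They do not all lie in $\CC$, because $\sum y_\alpha h_\alpha=0$ and the $h_\alpha$ are linearly independent over $\CC$.
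\end{proof}

\section{Odds and ends}

\subsection{The number of branch divisors}

The following lemma is close to the description of log canonical singularities of vector fields in \cite{McP}. We include a proof.

\begin{lemma}\label{lem:local}
Let $Y$ be a smooth model of an equation. Write $\delta=h\theta$, with $h$ a rational function and $\theta$ a regular vector field on $Y$. Consider the transversal prime divisors $\nu$ whose centre $Z$ on $Y$ has codimension $\geq 2$.
\begin{enumerate}
\item The vector field $\theta$ vanishes on each such $Z$.
\item If the linear part of $\theta$ is non-nilpotent at each of its zeros, then there are only finitely many such $\nu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\theta=\pi^j\theta'$, where $\theta'$ preserves $O_\nu$ and $\theta'\pi$ is a unit. If $j\leq0$, then $\nu$ is transversal for the derivation $\theta$. This contradicts Lemma~\ref{lem:regular} applied to $\theta$. So $j\geq1$, and $\theta$ maps $O_Z$ into its maximal ideal $\mm$. This proves (1).

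Let $\alpha$ be the residue of $\theta\pi/\pi$. Since $j\geq 1$, we have
\begin{equation}\label{eq:euler}
\overline{\theta f/f}=\alpha\,\nu(f)\qquad\text{for all }f\neq0.
\end{equation}
By Izumi's theorem \cite{Re}, $\nu$ is bounded on $O_Z$ by a constant times the $\mm$-adic order. So $\nu$ induces a finite filtration on $\mm/\mm^2$.

Let $\Lambda$ be the $\CC(Z)$-linear endomorphism of $\mm/\mm^2$ induced by $\theta$. It is not nilpotent, by hypothesis. For $i\geq1$, let $\mathrm{gr}^i$ be the space of elements of $O_Z$ of value $\geq i$, modulo those of value $>i$. It has finite dimension over $\CC(Z)$, and by \eqref{eq:euler} the derivation $\theta$ acts on it as multiplication by $i\alpha$. The graded pieces of $\mm/\mm^2$ are quotients of the spaces $\mathrm{gr}^i$. So every eigenvalue of $\Lambda$ is a positive integer times a conjugate of $\alpha$ over $\CC(Z)$. Hence $\alpha\neq0$ and $\Lambda$ is invertible. It follows that $Z$ is an irreducible component of the zero set of $\theta$. This leaves finitely many possibilities for $Z$.

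We finally show that $Z$ determines $\nu$. After passing to an \'etale neighbourhood of the generic point of $Z$, we may assume that the eigenvalues of $\Lambda$ lie in $\CC(Z)$. The first non-zero space $\mathrm{gr}^i$ is a quotient of $\mm/\mm^2$. So $\alpha\in\CC(Z)$, and all eigenvalues of $\Lambda$ are positive multiples of $\alpha$.

Let $\nu'$ be a second such divisor with centre $Z$, and $\alpha'$ its residue. Then $\alpha'/\alpha$ is a positive rational number. Dividing $\theta$ by a unit of $O_Z$ and rescaling $\nu'$, we may assume that \eqref{eq:euler} holds for both valuations with $\alpha=1$. Suppose that $\nu(f)<\nu'(f)$ for some $f\in O_Z$. Then $f_1=\theta f-\nu'(f)f$ satisfies $\nu(f_1)=\nu(f)$ and $\nu'(f_1)>\nu'(f)$. Iterating gives elements of $O_Z$ on which $\nu$ is constant while $\nu'$ is unbounded. This contradicts Izumi's theorem. By symmetry, $\nu=\nu'$.
\end{proof}

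\begin{proposition}\label{prop:finite}
Every equation has only finitely many branch divisors.
\end{proposition}

\begin{proof}
We use reduction of singularities of vector fields, from \cite[Theorems 3.5 and C.1]{GHX}, or \cite{McP} if $n\leq3$. It provides a complete model of $K$ covered by finitely many \'etale charts, each the quotient of a smooth affine variety $Y_i$ by a finite group. On $Y_i$ one has $\delta=h_i\theta_i$, where $\theta_i$ is a regular vector field whose linear part is non-nilpotent at every zero.

Every branch divisor of $K$ extends to a prime divisor of some $\CC(Y_i)$ that has a centre on $Y_i$. By Lemma~\ref{lem:puiseux}, this extension is again a branch divisor. If its centre has codimension one, then it is one of the finitely many poles of $\delta$ on $Y_i$. The other extensions are finite in number by Lemma~\ref{lem:local}(2).
\end{proof}

\subsection{Internality}

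\begin{proposition}\label{prop:internal}
Let $K$ be a new equation whose generic type is almost internal to the constants. Then $K$ has no branch divisor.
\end{proposition}

\begin{proof}
A type that is not orthogonal to the constants has a non-algebraic definable image that is internal to them \cite[\S7.4]{Pi}. Since $K$ is new, its generic type is therefore itself internal. This means that, for some differential field $M\supseteq\CC$, the fraction field of $K\otimes_\CC M$ is generated over $M$ by constants.

Let $\varphi\in\Phi$ and $e=e_K(\varphi)$. Combine $\varphi$ with the Taylor map $M\to M[[t]]$, $y\mapsto\sum_i y^{(i)}t^i/i!$. This gives a differential homomorphism
\[K\otimes_\CC M\to(\tC\otimes_\CC M)\Lau{t^{1/e}},\]
where the coefficients on the right are treated as constants. It is injective, because any finite-dimensional subspace of $\varphi(K)$ has a basis with linearly independent leading terms. So it extends to the fraction fields. Constants and elements of $M$ are mapped to series without fractional powers of $t$. The same then holds for the elements of $K$, so $e=1$.
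\end{proof}

\section{Existence of equations of general type}

In this section we prove Theorem~\ref{thm:criteria}.

\begin{lemma}\label{lem:two}
Let $K$ be simple and reduced, with a branch divisor. If $K$ has two bounded tensors of the same degree with non-constant ratio, then $K$ is of general type.
\end{lemma}

\begin{proof}
Suppose that both tensors are eigenvectors of $\delta$. Then their ratio $f$ satisfies $\delta f\in\CC f$. So $\CC(f)$ is a factor, and it has finite index. This factor has no branch divisor, so $e_\infty\equiv1$. That is impossible for a reduced equation with a branch divisor.
\end{proof}

\subsection{Varieties that are not uniruled}

\begin{proof}[Proof of Theorem \ref{thm:criteria}(a)]
Let $\mathcal K_X$ denote the canonical divisor of $X$. Choose a rational number $\varepsilon>0$ such that $\varepsilon\Delta$ has multiplicity $<1$ at every point. Then the pair $(X,\varepsilon\Delta)$ is terminal. So a section of a multiple of $\mathcal K_X+\varepsilon\Delta$ is regular along every prime divisor of $K$ other than the components of $\Delta$. These components are not ordinary and have $p(\nu)>0$. Hence such a section is a bounded tensor. By Lemma~\ref{lem:two}, it suffices to show that $\mathcal K_X+\varepsilon\Delta$ has Iitaka dimension $\geq1$. This is clear if $X$ has positive Kodaira dimension.

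In general, $\mathcal K_X$ is pseudo-effective because $X$ is not uniruled \cite{BDPP}. By \cite{OA}, non-vanishing holds for smooth projective varieties, and nef log canonical divisors are semi-ample. By \cite{Ha}, non-vanishing implies the existence of log minimal models. So there is a birational map from $X$ to a normal projective variety $X'$, which extracts no divisors, such that $\mathcal K_{X'}+\varepsilon\Delta'$ is semi-ample and has the same Iitaka dimension. Here $\Delta'$ is the push forward of $\Delta$.

Suppose that this Iitaka dimension is $0$. Then $\mathcal K_{X'}+\varepsilon\Delta'$ is numerically trivial. Since $\mathcal K_{X'}$ is pseudo-effective, $\Delta'=0$. So $\delta$ has no poles on the normal variety $X'$, and it preserves all local rings of $X'$. By Lemma~\ref{lem:regular}, $K$ has no branch divisor. This is a contradiction.
\end{proof}

Example~\ref{ex:implicit} follows. The hypersurface there is not uniruled. Near the given point, the vector field $\theta=P_n\delta$ is regular and $\theta P_n$ is a unit. So $P_n=0$ defines a branch divisor of index $2$.

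\subsection{Poles that avoid the singular points}

\begin{proof}[Proof of Theorem \ref{thm:criteria}(b)]
Near a point of $\Delta$ we have $\delta=w^{-1}\theta$, where $w$ is a local equation of $\Delta$ and $\theta$ is regular without zeros. The components of $\Delta$ contain no leaves, so they are branch divisors. By Lemmas~\ref{lem:regular} and~\ref{lem:local}(1), no transversal divisor has a centre of codimension $\geq2$ on $X$. So there are no other branch divisors, and Proposition~\ref{prop:finite} is not needed. Let $K^\flat$ be the reduced equation constructed in Section~4.

\smallskip
\emph{Case 1: $e_\infty\geq2$ along some component $E$ of $\Delta$.}
Choose a non-constant $f\in H^0(X,kE)$. We claim that $f\in R(0,k)$.

Let $\nu$ be a prime divisor of $F$ with $\nu(f)<0$. Its centre lies in $E$, and $\nu(f)\geq-k\nu(w)$. Choose $x$ in the local ring of the centre such that $\theta x$ is a unit. Then $p(\nu)\geq\nu(x)-\nu(\delta x)\geq\nu(w)$. Moreover, if $\nu$ is a multiple of some $\nu_\varphi$, then its centre is $E$, and so $e_\infty(\varphi)\geq2$. This proves the claim.

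The elementary symmetric functions of the conjugates of $f$ over $K^\flat$ are therefore bounded functions of $K^\flat$. One of them is not constant. By Lemma~\ref{lem:two}, $K^\flat$ is of general type, and hence so is $K$.

\smallskip
\emph{Case 2: $e_\infty\equiv1$.}
Now $K^\flat$ has no branch divisor. Let $K'$ be the Galois closure of $K$ over $K^\flat$, with group $\Gamma$. The embeddings $\gamma|_K$, for $\gamma\in\Gamma$, define a $K'$-point of $\prod_{\gamma}X$. Let $Y$ be the normalization of its closure. Then $X^\flat=Y/\Gamma$ is a normal projective model of $K^\flat$.

We claim that every prime divisor $W\subset Y$ along which $\delta$ has a pole is transversal. Write $\delta=\pi^{-l}\theta'$ with $l\geq 1$, where $\theta'$ preserves $O_W$ and is non-zero modulo $\pi$. Suppose that $W$ is not transversal. Then $\theta'$ induces a non-zero derivation of $\CC(W)$.

The variety $W$ is finite over its image in $\prod_\gamma X$. So for one of the projections, with image $Z\subseteq X$, there is an $x\in O_Z$ such that $\theta'x$ is a unit of $O_W$. Then $\delta x$ has a pole along $W$, and so $Z\subseteq\Delta$. Write $\theta'=b\theta$, with $\theta$ the generator of the foliation near $Z$. Evaluating at $x$ gives $\ord_Wb\leq0$. Since $\theta$ has no zeros, also $\ord_Wb\geq0$. So $b$ is a unit, and $\theta$ preserves the ideal of $Z$. Then $Z\subseteq\Delta$ contains a leaf. This contradiction proves the claim.

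By Lemma~\ref{lem:puiseux}, the image in $X^\flat$ of a transversal divisor is transversal, and hence ordinary. So $\delta$ has no poles on $X^\flat$, and it belongs to the Lie algebra of $\Aut^0(X^\flat)$. Let $A$ be the smallest algebraic subgroup whose Lie algebra contains $\delta$. It is connected and commutative. Its invariant rational functions are constants of $\delta$, so $A$ has a dense orbit. Thus $K^\flat=\CC(A)$, and $\delta$ is translation invariant. Non-trivial quotients of $A$ give factors of $K$. Since $K$ is simple, $A$ is $\GG_a$, $\GG_m$ or a simple abelian variety.
\end{proof}

\begin{example}
Let $X$ be any smooth projective variety of dimension $n\geq2$, and $H$ a smooth hyperplane section. For large $d$, consider a very general vector field with a pole of order $d$ along $H$. It is strongly minimal by \cite[Theorem B]{Ja}, so it and all its finite extensions are simple. Its foliation has no singular point on $H$, by Bertini's theorem, and no proper invariant subvariety of positive dimension, by \cite{CP}. So Theorem~\ref{thm:criteria}(b) applies. The second alternative there is excluded by minimality, since $n\geq 2$. Hence the equation is of general type, and Theorem~\ref{thm:main} holds for it with $r=1$. In particular, there are equations of general type on every variety, in every order.
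\end{example}

\end{document}
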